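# A short proof of the characterization of positive data languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Milius and Urbat characterized the positive data languages accepted by nondeterministic orbit-finite automata in terms of register automata, unification-based automata, renaming automata, logic and presheaves. We give a short proof of all these equivalences. The main step restricts the given automaton to a fixed finite set of names and uses those names as registers. One induction shows that the resulting automaton accepts the positive closure of the original language. The proof also leads to a syntactic fragment of monadic second-order logic that captures the class exactly, answering a question of the same authors.

## 1. The theorem and what is new

Fix a countably infinite set $\mathbb A$ of *names*. Let $\mathrm{Fin}$ be the monoid of maps $\mathbb A\to\mathbb A$ that move only finitely many names, and let $\mathrm{Perm}$ be its group of bijections. Both act on words letter by letter. The *positive closure* of $L\subseteq\mathbb A^*$ is
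$$\overline L=\{\rho w : w\in L,\ \rho\in\mathrm{Fin}\},$$
and $L$ is *positive* if $\overline L=L$. The remaining terms are defined below.

**Theorem 1** (Frank, Milius and Urbat [1]). *For $L\subseteq\mathbb A^*$ the following are equivalent.*

- *(a) $L$ is positive and is accepted by a nondeterministic orbit-finite automaton (NOFA).*
- *(b) $L$ is accepted by a finite-state unification-based automaton (FSUBA) with initially empty registers.*
- *(c) $L$ is accepted by a positive register automaton.*
- *(d) $L$ is accepted by a nondeterministic orbit-finite renaming automaton (NOFRA).*
- *(e) $L$ is accepted by a non-guessing NOFRA.*
- *(f) $L$ is $\mathrm{MSO}^{\sim,+}$-definable and is accepted by a NOFA.*
- *(g) $L$ is accepted by a super-finitary $\mathbf{Set}^{\mathbb F}$-automaton.*

*Moreover, the positive closure of every NOFA language has these properties, and super-finitary $\mathbf{Set}^{\mathbb I}$-automata accept exactly the NOFA languages.*

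This comprises all the equivalences in Figure 1 of [1], and in full its Theorems 2.9, 2.17, 3.2, 4.4 and 7.7.

### The previous proof

To my knowledge, the proof in the full version of [1] is the only one in the literature. To get from (a) to (b) it takes the following steps:

1. Normalize the states to a control state and a tuple of distinct names.
2. Modify the automaton so that names never change registers.
3. Build a renaming automaton for the positive closure.
4. Characterize its language by "abstract runs" and inductively defined equality predicates.
5. Remove guessing by two further constructions.
6. Translate to an FSUBA that tracks two sets of registers.

For (f), the predicates of step 4 are defined as least fixed points, using nested second-order quantifiers. The presheaf results use sheafification, preservation of finite presentability, lifted adjunctions and left Kan extensions. The authors note that Kan extensions can be avoided by treating $\mathbb F$ like $\mathbb I$, and we follow that suggestion.

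### What is new

Lemma 2 replaces all six steps by one construction and one induction on the length of a word. It applies to an arbitrary NOFA, with no normal form. Its output is already an FSUBA, the most restricted of the machine models, so no separate elimination of guessing is needed. The sentence for (f) is read off from the FSUBA and has a single block of set quantifiers. The presheaf statements are proved directly from the definition of a functor.

The proof of Theorem 1 uses no result of [1], nor the equivalence of NOFAs and register automata [2]. Its only outside ingredient is the existence of least supports. The cost is a constant factor in the number of registers, about which the theorem makes no claim: for supports of size $m$ we use $2m+1$ registers, where [1] uses at most $m+1$.

Section 6 contains an additional result, an exact syntactic fragment of $\mathrm{MSO}^{\sim,+}$. It is not needed for Theorem 1.

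### Sources of ideas

Restricting an automaton to finitely many names goes back to Kaminski and Francez [3]. Schröder, Kozen, Milius and Wißmann [4] use it to obtain finite presentations of automata with name binding. The point here is that, for an arbitrary NOFA, the restriction read as an FSUBA computes the positive closure. Exchanging names for fresh ones is standard and also occurs in [1, Proposition 2.8]. The description of FSUBA runs by equalities between positions is close to the semantics of Kaminski and Tan's regular expressions [5].

## 2. Definitions

### Nominal sets

Let $M$ be $\mathrm{Perm}$ or $\mathrm{Fin}$, acting on a set $Q$. A set $X\subseteq\mathbb A$ *supports* $q\in Q$ if $\rho q=\sigma q$ whenever $\rho,\sigma\in M$ agree on $X$. The $M$-set $Q$ is *nominal* if every element has a finite support. In that case every element has a least finite support $\operatorname{supp}q$ [6, 7]. The set $Q$ is *orbit-finite* if it has finitely many $\mathrm{Perm}$-orbits.

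We use two immediate facts.

**(S1)** If $X$ supports $q$ and $\rho\in M$, then $\rho(X)$ supports $\rho q$. Hence $\operatorname{supp}(\pi q)=\pi(\operatorname{supp}q)$ for $\pi\in\mathrm{Perm}$.

**(S2)** In an orbit-finite nominal $M$-set, $|\operatorname{supp}q|$ is bounded, and a finite set supports only finitely many elements. This follows from (S1), since $\pi q$ is determined by the restriction of $\pi$ to $\operatorname{supp}q$.

Recall also that an injection between finite sets of names extends to an element of $\mathrm{Perm}$.

### Orbit-finite automata

An *$M$-automaton* $A=(Q,\delta,I,F)$ consists of an orbit-finite nominal $M$-set $Q$ of states, transitions $\delta\subseteq Q\times\mathbb A\times Q$, and sets $I,F\subseteq Q$ of initial and final states. The sets $\delta$, $I$ and $F$ must be closed under the action of $M$. We write $L_A(q)$ for the set of words labelling a path from $q$ to $F$, and put $L(A)=\bigcup_{q\in I}L_A(q)$.

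A *NOFA* is a $\mathrm{Perm}$-automaton, and a *NOFRA* is a $\mathrm{Fin}$-automaton. Such an automaton is *non-guessing* if its initial states have empty support and $q\xrightarrow{a}q'$ implies $\operatorname{supp}q'\subseteq\operatorname{supp}q\cup\{a\}$.

### Machines with registers

Both models below have a finite set $K$ of registers, finitely many transitions, and a finite set of control states, some of them initial and some final. A *store* is a partial function $r\colon K\rightharpoonup\mathbb A$, which we identify with its graph. A *configuration* is a pair $(c,r)$ of a control state and a store. It is initial if $c$ is initial and $r=\emptyset$, and final if $c$ is final. Acceptance is defined by paths of configurations, as above.

An *FSUBA* [5, 8] has transitions $(c,k,U,c')$ with $k\in K$ and $U\subseteq K$. Such a transition can read a name $b$ in configuration $(c,r)$ if $r(k)$ is undefined or equals $b$. It writes $b$ into register $k$ and then keeps only the registers in $U$:
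$$(c,r)\xrightarrow{b}(c',\,s|_U),\qquad\text{where } s=r\cup\{k\mapsto b\}.$$
The definition in [1] lists the erased registers $K\setminus U$ and asks for a single initial state. The latter is no restriction. Add a new state with copies of the outgoing transitions of all initial states, and make it final if one of them is.

A *positive register automaton* has transitions $(c,\varphi,c')$. The guard $\varphi$ is either *true* or is built with $\wedge$ and $\vee$ from equations between the symbols $\bullet$, $k^{\rm old}$ and $k^{\rm new}$, for $k\in K$. The transition allows the move $(c,r)\xrightarrow{b}(c',r')$ if $\varphi$ holds when these symbols denote $b$, $r(k)$ and $r'(k)$. An equation holds if both sides are defined and equal.

## 3. Names as registers

Let $A=(Q,\delta,I,F)$ be a NOFA with $|\operatorname{supp}q|\le m$ for all $q\in Q$. Fix a set $K\subseteq\mathbb A$ of $2m+1$ names. Define an FSUBA $B$ as follows.

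- Its registers are the names in $K$.
- Its control states form the set $C=\{q\in Q:\operatorname{supp}q\subseteq K\}$, which is finite by (S2). Those in $I$ are initial, and those in $F$ are final.
- For each transition $q\xrightarrow{a}q'$ of $A$ with $q,q'\in C$ and $a\in K$, it has the transition $(q,\ a,\ \operatorname{supp}q',\ q')$.

Informally, a name that $A$ has guessed becomes a register that is still empty. Distinct names become distinct registers, which are free to hold equal values.

**Lemma 2.** $L(B)=\overline{L(A)}$.

*Proof.* If $w\in L_A(q)$, $\rho\in\mathrm{Fin}$ and $\pi\in\mathrm{Perm}$, then $\pi w\in L_A(\pi q)$ and $(\rho\pi^{-1})(\pi w)=\rho w$. Call the passage from $(q,w,\rho)$ to $(\pi q,\pi w,\rho\pi^{-1})$ *relabelling by $\pi$*. If $\pi$ fixes $\operatorname{supp}q$ pointwise, relabelling changes neither $q$ nor the values of $\rho$ on $\operatorname{supp}q$.

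We claim that for every $q\in C$ and every store $r$ with $\operatorname{dom}r\subseteq\operatorname{supp}q$,
$$v\in L_B(q,r)\iff v=\rho w\ \text{ for some } w\in L_A(q)\text{ and some }\rho\in\mathrm{Fin}\text{ extending } r.\tag{1}$$
We use induction on $|v|$. For the empty word, both sides say that $q\in F$. Now let $v=bv'$.

($\Leftarrow$) Suppose $bv'=\rho(aw)$, where $q\xrightarrow{a}q'$, $w\in L_A(q')$ and $\rho$ extends $r$. The set $\{a\}\cup\operatorname{supp}q'$ has at most $m+1$ elements, and $K\setminus\operatorname{supp}q$ has at least $m+1$. So some permutation fixes $\operatorname{supp}q$ pointwise and maps $\{a\}\cup\operatorname{supp}q'$ into $K$. After relabelling the whole path by it, we may assume $a\in K$ and $q'\in C$.

Since $\rho$ extends $r$ and $\rho(a)=b$, the relation $s=r\cup\{a\mapsto b\}$ is a partial function, and $\rho$ extends it. Thus $B$ has the move
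$$(q,r)\xrightarrow{b}(q',\,s|_{\operatorname{supp}q'}).\tag{2}$$
By induction, $B$ accepts $v'=\rho w$ from the new configuration.

($\Rightarrow$) An accepting path on $bv'$ starts with a move of the form (2), where $q\xrightarrow{a}q'$ in $A$ and $s=r\cup\{a\mapsto b\}$. By induction, $v'=\rho w$ for some $w\in L_A(q')$ and some $\rho$ extending $s|_{\operatorname{supp}q'}$.

Relabel $(q',w,\rho)$ by swapping the names in $K\setminus\operatorname{supp}q'$ with distinct names that occur neither in $K$ nor in $w$. This fixes $\operatorname{supp}q'$ pointwise, so we may assume that no name in $K\setminus\operatorname{supp}q'$ occurs in $w$. We can therefore redefine $\rho$ to agree with $s$ on $\operatorname{dom}s\setminus\operatorname{supp}q'$ without changing $\rho w$. Now $\rho$ extends all of $s$. Hence $\rho$ extends $r$, and $bv'=\rho(aw)$ with $aw\in L_A(q)$. This proves (1).

Taking $r=\emptyset$ gives
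$$L(B)=\{\rho w: q\in I\cap C,\ w\in L_A(q),\ \rho\in\mathrm{Fin}\}.$$
Relabelling can move any initial state into $C$, so this set is $\overline{L(A)}$. ∎

Lemma 2 proves (a)$\Rightarrow$(b). It also shows that the positive closure of every NOFA language satisfies (b).

## 4. Conditions (a) to (f)

**(b)$\Rightarrow$(c).** Record the domain of the store in the control state. The new control states are the pairs $(c,D)$ with $D\subseteq K$. Such a pair is initial if $c$ is initial and $D=\emptyset$, and final if $c$ is final.

For each transition $(c,k,U,c')$ and each $D$, put $D'=(D\cup\{k\})\cap U$. Add a transition from $(c,D)$ to $(c',D')$ whose guard is the conjunction of
$$k^{\rm old}=\bullet\ \ (\text{if }k\in D),\qquad k^{\rm new}=\bullet\ \ (\text{if }k\in D'),\qquad j^{\rm new}=j^{\rm old}\ \ (j\in D'\setminus\{k\}).$$
Suppose $r$ is defined on $D$. Then $(r,b,r')$ satisfies this guard exactly when $r'$ is defined on $D'$ and the FSUBA transition gives the move $(c,r|_D)\xrightarrow{b}(c',r'|_{D'})$. So runs of the new automaton restrict to runs of the FSUBA. Conversely, a run of the FSUBA becomes a run of the new automaton by setting $D=\operatorname{dom}r$ throughout.

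**(c)$\Rightarrow$(d) and (b)$\Rightarrow$(e).** In either model, take the configurations as states, with the action $\rho(c,r)=(c,\rho\circ r)$. The least support of $(c,r)$ is the range of $r$. Its orbit is determined by $c$, by $\operatorname{dom}r$, and by which registers hold equal values, so there are finitely many orbits.

Applying $\rho\in\mathrm{Fin}$ preserves the domains of stores and all equalities between values. It therefore preserves initial configurations, final configurations and the moves of both models. So the configurations form a NOFRA. An FSUBA starts with the empty store and writes only the name being read, so its NOFRA is non-guessing.

**(e)$\Rightarrow$(d)$\Rightarrow$(a).** The first implication is trivial. A NOFRA becomes a NOFA when its action is restricted to $\mathrm{Perm}$. Its language is positive because $\rho\in\mathrm{Fin}$ maps an accepting run on $w$ to an accepting run on $\rho w$.

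Thus (a) to (e) are equivalent.

The logic $\mathrm{MSO}^{\sim}$ is monadic second-order logic over the positions of a word. Its atoms are $x<y$, $X(x)$ and $x\sim y$, the last meaning that positions $x$ and $y$ carry the same name. The fragment $\mathrm{MSO}^{\sim,+}$ consists of the formulas having a negation normal form in which no atom $x\sim y$ is negated.

**(f)$\Rightarrow$(a).** Replacing $w$ by $\rho w$ keeps true atoms $x\sim y$ true and does not affect the other atoms. By induction on negation normal forms, it preserves the truth of every $\mathrm{MSO}^{\sim,+}$ formula.

**(b)$\Rightarrow$(f).** We already know that the language is accepted by a NOFA. Consider a word $b_1\cdots b_n$ and a path of FSUBA transitions $t_i=(c_{i-1},k_i,U_i,c_i)$ for $1\le i\le n$. If $t_1,\dots,t_{j-1}$ can read $b_1\cdots b_{j-1}$ from the empty store, then by induction on $j$ the resulting store is
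$$\{\,k_i\mapsto b_i\ :\ i<j,\ k_i\in U_i\cap\dots\cap U_{j-1}\,\}.$$
So the path can read the word if and only if
$$b_i=b_j\quad\text{whenever}\quad i<j\ \text{ and }\ k_i=k_j\in U_i\cap\dots\cap U_{j-1}.\tag{3}$$

Following Büchi [9], take a set variable $X_t$ for each transition $t$. A first-order formula $\mathrm{Path}$, without $\sim$, says that these sets partition the positions and spell a path from an initial to a final control state. On the empty word, we let it hold exactly when some initial state is final.

Let $\mathrm{Reg}_k(x)$ be the disjunction of $X_t(x)$ over the transitions $t$ that use register $k$. Let $\mathrm{Keep}_k(x)$ be the same disjunction over the transitions that keep $k$. Put
$$\mathrm{Link}(x,y)=\bigvee_{k\in K}\Big(\mathrm{Reg}_k(x)\wedge\mathrm{Reg}_k(y)\wedge\forall z\,\big(x\le z<y\to\mathrm{Keep}_k(z)\big)\Big).$$
By (3), the language is defined by the $\mathrm{MSO}^{\sim,+}$ sentence
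$$\exists (X_t)_t\ \Big(\mathrm{Path}\wedge\forall x\,\forall y\,\big((x<y\wedge\mathrm{Link}(x,y))\to x\sim y\big)\Big).\tag{4}$$

## 5. Presheaf automata

The categories $\mathbb I$ and $\mathbb F$ have the finite subsets of $\mathbb A$ as objects. Their arrows are the injections and all maps, respectively. Let $(\mathcal C,M)$ be $(\mathbb I,\mathrm{Perm})$ or $(\mathbb F,\mathrm{Fin})$. In both cases the arrows $X\to Y$ of $\mathcal C$ are exactly the restrictions of those $\rho\in M$ with $\rho(X)\subseteq Y$.

A *$\mathbf{Set}^{\mathcal C}$-automaton* consists of a functor $P\colon\mathcal C\to\mathbf{Set}$ and subsets
$$I(X),\,F(X)\subseteq P(X),\qquad \delta(X)\subseteq P(X)\times X\times P(X)$$
that are preserved by the arrows of $\mathcal C$. Each $X$ thus gives an ordinary automaton over the alphabet $X$, which we call *stage $X$*. A word is accepted if some stage accepts it. This is the word language of [1, Section 7], written out componentwise.

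The automaton is *super-finitary* if there is a finite $G\subseteq\mathbb A$ such that:

- $P(H)$ is finite for every $H\subseteq G$;
- every element of every $P(X)$ has the form $P(f)(x)$ for some $H\subseteq G$, some $x\in P(H)$ and some arrow $f\colon H\to X$.

**Lemma 3.** *$M$-automata and super-finitary $\mathbf{Set}^{\mathcal C}$-automata accept the same languages.*

*Proof.* Given an $M$-automaton, put $P(X)=\{q:\operatorname{supp}q\subseteq X\}$. For an arrow $f\colon X\to Y$, put $P(f)(q)=\rho q$, where $\rho\in M$ extends $f$. This does not depend on $\rho$, and it lies in $P(Y)$ by (S1). So $P$ is a functor. Let stage $X$ be the restriction of the automaton to the states in $P(X)$ and the letters in $X$. Every run lies in some stage, so the language is unchanged.

By (S2), each $P(X)$ is finite, and we can choose a finite $G$ at least as large as every least support. Given $q\in P(X)$, take a permutation $\pi$ with $H=\pi(\operatorname{supp}q)\subseteq G$. Then $\pi q\in P(H)$ and $q=P(\pi^{-1}\colon H\to X)(\pi q)$. So the automaton is super-finitary.

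Conversely, take a super-finitary automaton. As new states use the triples $p=(H,x,f)$, where $H\subseteq G$, $x\in P(H)$, and $f\colon H\to\mathbb A$ is the restriction of an element of $M$. Put $\rho p=(H,x,\rho\circ f)$. The set $f(H)$ supports $p$. The orbit of $p$ is determined by $H$, $x$ and the kernel of $f$, so there are finitely many orbits.

For finite $X\supseteq f(H)$, write $p_X=P(f\colon H\to X)(x)$. Functoriality gives
$$(\rho p)_Y=P(\rho\colon X\to Y)(p_X)\qquad\text{for }\rho\in M\text{ and finite }Y\supseteq\rho(X).\tag{5}$$
Declare that $p$ is initial, that $p$ is final, or that $p\xrightarrow{a}p'$, if for some finite *witness* $X$ we have, respectively,
$$p_X\in I(X),\qquad p_X\in F(X),\qquad (p_X,a,p'_X)\in\delta(X).$$
By (5) these conditions are preserved by $M$, so we have defined an $M$-automaton.

By (5) with $\rho=\mathrm{id}$, a finite superset of a witness is again a witness. The finitely many conditions in an accepting run therefore have a common witness $X$, and $p\mapsto p_X$ turns the run into an accepting run of stage $X$. In the other direction, every element of $P(X)$ has the form $p_X$, so every accepting run of stage $X$ lifts state by state. ∎

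For $\mathbb F$, Lemma 3 is (d)$\Leftrightarrow$(g). For $\mathbb I$, it is the last assertion of Theorem 1. **This completes the proof of Theorem 1.**

## 6. An exact syntactic fragment

Some $\mathrm{MSO}^{\sim,+}$-definable languages are not accepted by any NOFA [1, Remark 4.3]. The conclusion of [1] asks for a syntactic fragment that captures exactly the positive NOFA languages. The shape of (4) supplies one. Logics for nondeterministic register automata without the positivity requirement were given by Colcombet, Ley and Puppis [10], who also guard data tests by MSO formulas, and by Piórkowski [11].

**Proposition 4.** *A language satisfies the conditions of Theorem 1 if and only if it is defined by a sentence*
$$\exists X_1\cdots\exists X_\ell\ \Big(\alpha\wedge\forall x\,\forall y\,\big((x<y\wedge\beta(x,y))\to x\sim y\big)\Big),$$
*where $\alpha$ and $\beta$ are arbitrary MSO formulas without $\sim$.*

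*Proof.* One direction is (4). For the other, the sentence lies in $\mathrm{MSO}^{\sim,+}$, so by (f) it suffices to construct a NOFA.

Encode the values of $X_1,\dots,X_\ell$ as a word over $\Gamma=\{0,1\}^\ell$. Write $\hat\gamma$ for a marked copy of $\gamma\in\Gamma$. By the Büchi–Elgot–Trakhtenbrot theorem [9], MSO-definable languages over a finite alphabet are regular. So there is a deterministic finite automaton $D_\alpha$ for $\alpha$. There is also a deterministic finite automaton $D_\beta$ that accepts a word with exactly two marked positions $i<j$ if and only if $\beta(i,j)$ holds.

On input $b_1b_2\cdots$, the NOFA guesses the word over $\Gamma$ letter by letter. For the prefix read so far, it maintains:

- the state of $D_\alpha$, and the state $s$ of $D_\beta$ with no position marked;
- for each state $p$ of $D_\beta$, the set $V_p$ of names $b_i$ such that marking position $i$ alone leads to $p$, stored exactly if $|V_p|\le1$ and as the symbol "many" otherwise;
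- the set $E$ of states of $D_\beta$ reached by marking two positions that carry different names.

Initially $E$ and all the $V_p$ are empty. On reading $b$ and guessing $\gamma$, the two automata advance by $\gamma$, and
$$V'_{p'}=\{b: s\hat\gamma=p'\}\cup\bigcup_{p\gamma=p'}V_p,\qquad E'=\{p\gamma:p\in E\}\cup\{p\hat\gamma: V_p\not\subseteq\{b\}\}.$$
The stored information suffices for these updates: a union with a "many" part is "many", and a "many" set is never contained in $\{b\}$.

A state holds finite control information and a bounded number of names, and the updates commute with permutations. So this is a NOFA. Let it accept when $D_\alpha$ accepts and $E$ contains no accepting state of $D_\beta$. This says exactly that the guessed sets satisfy the body of the sentence. ∎
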